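\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gt}{\tilde{\mathfrak{g}}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\hk}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\lm}{\lambda}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\adm}{\mathrm{ad}_{\mk}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\lie}{\mathrm{Lie}\,}

\title{A Short Proof of the Twistor Interpretation\\
of Second Elliptic Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\null\hfill\textbf{Abstract.}\hfill\null\\
A theorem of Khemar identifies the second elliptic integrable system of a
4-symmetric space with the vertical harmonicity of a twistor lift $J$. We prove
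it without writing down the equations of the system. The curvature of the
extended Maurer--Cartan form involves only the powers $\lm^{-2},\dots,\lm^2$ of
the spectral parameter, and by symmetry it vanishes at the fourth roots of
unity. It is therefore a multiple of $\lm^2-\lm^{-2}$, and one differentiation
at $\lm=1$ identifies the coefficient with the divergence of $J\nabla J$.

\section*{Introduction}

H\'elein and Romon \cite{HR} found that Hamiltonian stationary Lagrangian
surfaces in $\C^2$ obey a zero curvature equation built on an automorphism of
order four. In the terminology of Terng \cite{tern}, this is a second elliptic
integrable system, and every locally 4-symmetric space $G/G_0$ carries one. The
geometric meaning of these systems is the main result of Khemar
\cite[Theorem~4]{K}. The space $G/G_0$ lies in the twistor space of a symmetric
space $G/H$, and an admissible twistor lift $J$ with values in $G/G_0$ solves the
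system exactly when it is vertically harmonic. A second proof was given by
Burstall and Khemar \cite[Theorem~4.1]{BK}, and the result was extended to
automorphisms of any order in \cite{K2}.

The proofs in \cite{K} and \cite{BK} both start from the equations obtained by
expanding the curvature in powers of the spectral parameter $\lm$ and comparing
the coefficients with the graded components of the Maurer--Cartan equation.
In \cite{K}, the second covariant derivative of $J$ is then computed in a frame,
and its terms are sorted into tangent and normal ones. In \cite{BK}, which is the
closest to the present note, one introduces a Hermitian connection and a
splitting of the skew endomorphisms which is parallel for it. This leads to two
real equations. One is vertical harmonicity, and the other is removed by means of
an identity for the curvature tensor of $G/H$.

The proof below needs no expansion, no graded commutation relations, no auxiliary
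connection and no curvature identity. The reason is that the order four
automorphism turns the Maurer--Cartan equation into \emph{four} zeros of the
curvature, regarded as a function of $\lm$, while $\lm^2$ times the curvature is
a polynomial of degree at most \emph{four}. The whole system is thus contained in
the first derivative at $\lm=1$, which is a divergence. We obtain the theorem of
\cite{K} in full, on an arbitrary Riemann surface and, as in \cite{BK}, with
branch points allowed.

Several ingredients are borrowed. Part (a) of Theorem~\ref{main} is proved as in
\cite{K}. The expression of $J\nabla J$ in a frame comes from \cite{BK}, and the
commutator form of vertical harmonicity goes back to Wood \cite{wood}. It is well
known for coset sigma models that the first order term of a Lax connection gives
the equation of motion; see Beisert and L\"ucker \cite{BL}, who also test
flatness on a Taylor expansion in the spectral parameter. Counting zeros in a
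spectral parameter is likewise a familiar device. Our contribution is the
observation that such a count replaces the computations described above.

Section~\ref{example} shows the factor $\lm^2-\lm^{-2}$ in the example of
H\'elein and Romon, and serves only as motivation. Section~\ref{heart} contains
the definitions, the theorem and its proof. The Appendix, which that proof does
not use, checks that the standing assumption on the metric can always be met.

\section{Lagrangian surfaces in $\R^4$}\label{example}

Fix two anticommuting orthogonal complex structures $I$ and $J_0$ on $\R^4$. A
conformal immersion $X$ of a disc, with coordinate $z=x+iy$, is Lagrangian for
$I$ exactly when $X_y=JX_x$ with $J=e^{\theta I}J_0$ for some real function
$\theta$. It is Hamiltonian stationary when $\theta$ is harmonic \cite{HR}. The
pair $(X,J)$ is framed by the Euclidean motion $F=(e^{\theta I/2},X)$, and the
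rotational part of the extended Maurer--Cartan form of $F$ is
$\frac12(\lm^{-2}\theta_z\,dz+\lm^2\theta_{\bar z}\,d\bar z)I$. The curvature of
this part is
$$
\frac{\lm^2-\lm^{-2}}{4i}\,(\theta_{xx}+\theta_{yy})\,I\;dx\wedge dy .
$$
On the other hand, the component of $J_{xx}+J_{yy}$ tangent to the manifold of
orthogonal complex structures is $\Delta J=(\theta_{xx}+\theta_{yy})IJ$. The
curvature is therefore $\frac{1}{4i}(\lm^2-\lm^{-2})\,J\Delta J\,dx\wedge dy$. We
shall see that the same formula holds in general.

\section{Second Elliptic Systems and Twistor Lifts}\label{heart}

\subsection{4-symmetric bundles in the twistor space}\label{setting}

Let $M=G/H$ be a Riemannian symmetric space with base point $p_0$, involution
$\sigma$ and decomposition $\g=\hk\oplus\mk$. We identify $\mk$ with $T_{p_0}M$
and write $\adm\xi$ for the action of $\xi\in\hk$ on $\mk$. Let $\tau$ be an
automorphism of $\g$ with $\tau^2=\sigma$, and let $\gt_k\subset\g^\C$ be its
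eigenspace for the eigenvalue $i^k$. Then
$$
\mk^\C=\gt_{-1}\oplus\gt_1,\qquad \hk=\g_0\oplus\g_2,\qquad
\text{where }\g_0=\gt_0\cap\g,\quad \g_2=\gt_2\cap\g .
$$
Put $J_0=-\tau_{|\mk}$, so that $J_0^2=-\Id$. Because $\tau$ preserves brackets,
\begin{equation}\label{conj}
J_0\,(\adm\xi)\,J_0^{-1}=\adm(\tau\xi)\qquad(\xi\in\hk).
\end{equation}
As in \cite{K}, the metric is taken so that $J_0$ is orthogonal (see the
Appendix). Thus $J_0$ is a point of the twistor space $\Sigma(M)$, the bundle of
orthogonal complex structures on the tangent spaces of $M$. Let $G_0\subset H$ be
its stabilizer. We identify $G/G_0$ with the orbit of $J_0$ by
$gG_0\mapsto gJ_0g^{-1}$.

\begin{defn}\label{bundle}
The orbit $G/G_0\subset\Sigma(M)$ is a locally 4-symmetric bundle over $M$ if
$\lie G_0=\g_0$.
\end{defn}
By (\ref{conj}) we have $\lie G_0=\g_0\oplus(\g_2\cap\ker\adm)$. So the condition
says that \emph{$\adm$ is injective on $\g_2$}. It holds whenever $G$ acts
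effectively.

Let $(L,j)$ be a Riemann surface, $J\colon L\to G/G_0$ a smooth map and
$X\colon L\to M$ its projection. A \emph{lift} of $J$ is a map $F$ from an open
subset of $L$ to $G$ such that $J=FJ_0F^{-1}$. Lifts exist over every
contractible open set. A lift trivializes $X^*TM$, with fibre $\mk$. If
$\alpha=F^{-1}dF=\alpha_\hk+\alpha_\mk$, then in this trivialization
\begin{equation}\label{frame}
J=J_0,\qquad dX=\alpha_\mk,\qquad \nabla=d+\adm\alpha_\hk ,
\end{equation}
where $\nabla$ is the Levi-Civita connection.\footnote{The last formula is
standard \cite[Chapter~1]{BR}. It is covariant under $F\mapsto Fh$ with $h$
valued in $H$, so it comes from a connection on $TM$. That connection is metric
because $\adm\hk\subset\so(\mk)$. Its torsion
$d\alpha_\mk+[\alpha_\hk\wedge\alpha_\mk]$ is the $\mk$-part of
$d\alpha+\frac12[\alpha\wedge\alpha]=0$.}

\subsection{The system and its geometric meaning}

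For a $\g$-valued 1-form $\alpha$ on $L$, let $\alpha_k$ be its component in
$\gt_k$. A prime denotes the part of type $(1,0)$ and a double prime the part of
type $(0,1)$. The \emph{extended form} of $\alpha$ is
\begin{equation}\label{ext}
\alpha^\lm=\lm^{-2}\alpha_2'+\lm^{-1}\alpha_{-1}'+\alpha_0
+\lm\,\alpha_1''+\lm^2\alpha_2''\qquad(\lm\in\C^*).
\end{equation}

\begin{defn}
The form $\alpha$ solves the second elliptic system of $(\g,\tau)$ if
$\alpha_{-1}''=\alpha_1'=0$ and
\begin{equation}\label{flat}
d\alpha^\lm+\tfrac12[\alpha^\lm\wedge\alpha^\lm]=0\quad\text{for all }\lm\in\C^*.
\end{equation}
A map $J\colon L\to G/G_0$ solves the system if, near each point, it has a lift
whose Maurer--Cartan form does.
\end{defn}

\begin{defn}
The map $X$ is $J$-holomorphic if $dX\circ j=J\,dX$. If $X$ is also an immersion,
$J$ is an admissible twistor lift. Let $\Delta J$ be the orthogonal projection of
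$\Tr\nabla^2J$ onto $T_J\Sigma(T_XM)$. Then $J$ is vertically harmonic if
$\Delta J=0$.
\end{defn}
A conformal change of metric on $L$ only rescales the trace. We therefore work in
a holomorphic coordinate $z=x+iy$, with $\Tr\nabla^2J=\sum_v\nabla_v\nabla_vJ$.
Here and below $v$ runs over $\partial_x,\partial_y$. The space $T_J\Sigma(T_XM)$
consists of the skew endomorphisms anticommuting with $J$, so the projection of a
skew endomorphism $B$ onto it is $\frac12(B+JBJ)$. In other words,
\begin{equation}\label{wood}
J\Delta J=\tfrac12\,[J,\Tr\nabla^2J].
\end{equation}

\begin{thm}[Khemar]\label{main}
Let $G/G_0\subset\Sigma(M)$ be a locally 4-symmetric bundle, $L$ a Riemann
surface and $J\colon L\to G/G_0$ a smooth map with projection $X$. Let $F$ be any
lift of $J$ and $\alpha=F^{-1}dF$. On the domain of $F$ the following hold.
\begin{description}
\item[(a)] $X$ is $J$-holomorphic if and only if $\alpha_{-1}''=\alpha_1'=0$.
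The map $J$ is an admissible twistor lift if and only if, in addition,
$\alpha_{-1}'$ vanishes nowhere.
\item[(b)] If $X$ is $J$-holomorphic, then $J$ is vertically harmonic if and only
if (\ref{flat}) holds.
\end{description}
Consequently $J$ solves the second elliptic system if and only if $X$ is
$J$-holomorphic and $J$ is vertically harmonic.
\end{thm}
\textbf{Proof.} (a) By (\ref{frame}), $X$ is $J$-holomorphic exactly when
$\alpha_\mk$ maps the $\pm i$-eigenspace of $j$ into the $\pm i$-eigenspace of
$J_0$, which is $\gt_{\mp1}$. This means $\alpha_1'=\alpha_{-1}''=0$. In that
case $dX=\alpha_{-1}'+\overline{\alpha_{-1}'}$ is complex linear on a complex
line, so it is injective exactly where $\alpha_{-1}'\neq0$.

\smallskip
(b) Write $\Theta(\lm)\,dx\wedge dy$ for the left hand side of (\ref{flat}).

\emph{Four zeros.} In (\ref{ext}), $\alpha^\lm(\partial_z)$ has degree at most
two in $\lm^{-1}$, and $\alpha^\lm(\partial_{\bar z})$ has degree at most two in
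$\lm$. The only bracket in the curvature pairs one with the other. So at each
point $\lm^2\Theta(\lm)$ is a polynomial of degree at most four. By (a),
$\alpha^\lm=\alpha$ at $\lm=1$, and the Maurer--Cartan equation gives
$\Theta(1)=0$. Moreover $\alpha^{i\lm}=\tau\alpha^\lm$, whence
$\Theta(i\lm)=\tau\Theta(\lm)$. Thus $\Theta$ vanishes at $1,i,-1,-i$, and
\begin{equation}\label{factor}
\Theta(\lm)=\frac{\lm^2-\lm^{-2}}{4i}\,C
\end{equation}
with $C$ independent of $\lm$. The same symmetry now gives $\tau C=-C$, that is,
$C\in\g_2^\C$.

\emph{One derivative.} Put $\beta=\alpha_\mk+2\alpha_2$. The derivative of
$\alpha^\lm$ at $\lm=1$ is $\beta''-\beta'=i\,\beta\circ j$. Differentiating
(\ref{factor}) at $\lm=1$ therefore gives
\begin{equation}\label{div}
C=\sum_v\Big(\partial_v\,\beta(v)+[\alpha(v),\beta(v)]\Big)
 =2\sum_v\Big(\partial_v\,\alpha_2(v)+[\alpha_\hk(v),\alpha_2(v)]\Big).
\end{equation}
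For the second equality we kept only the $\hk$-part, since $C\in\hk^\C$, and used
$[\alpha_\mk(v),\alpha_\mk(v)]=0$. Next, (\ref{frame}) and (\ref{conj}) give
$$
J\nabla J=J_0\,[\adm\alpha_\hk,J_0]=\adm(\alpha_\hk-\tau\alpha_\hk)
=2\,\adm\alpha_2 .
$$
Also $J\nabla J=\frac12[J,\nabla J]$, because $J^2=-\Id$. Applying $\adm$ to
(\ref{div}), and then using the Leibniz rule and (\ref{wood}), we find
\begin{equation}\label{coef}
\adm C=\sum_v\nabla_v(J\nabla_vJ)=\tfrac12\,[J,\Tr\nabla^2J]=J\Delta J .
\end{equation}
Since $\adm$ is injective on $\g_2^\C$, we have $C=0$ if and only if
$\Delta J=0$. By (\ref{factor}), this is (b).\hfill$\blacksquare$

\begin{rmk}\emph{
For every $J$-holomorphic $X$, equations (\ref{factor}) and (\ref{coef}) give
$$
\adm\Big(d\alpha^\lm+\tfrac12[\alpha^\lm\wedge\alpha^\lm]\Big)
=\frac{\lm^2-\lm^{-2}}{4i}\;J\Delta J\;dx\wedge dy ,
$$
which is the formula met in Section~\ref{example}. By (\ref{factor}), it suffices
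to check (\ref{flat}) at a single $\lm$ with $\lm^4\neq1$. By the first equality
in (\ref{div}), condition (\ref{flat}) is also equivalent to a conservation law,
namely that the 1-form $\Ad F(\alpha_\mk+2\alpha_2)$ is coclosed.
}\end{rmk}

\section{Appendix}

The statement of Theorem~\ref{main} presupposes an invariant metric for which
$J_0$ is orthogonal. In \cite[Appendix]{K}, where $G$ is connected, such a metric
is obtained from a finiteness theorem for the components of $G^\sigma$. Here is a
direct construction.

\begin{thm}
Suppose that $G$ is connected, and let $b$ be an $\Ad H$-invariant inner product
on $\mk$. Then $b+b(J_0\cdot,J_0\cdot)$ is invariant under both $\Ad H$ and
$J_0$.
\end{thm}
\textbf{Proof.} Invariance under $J_0$ follows from $J_0^2=-\Id$. Write
$b(J_0\cdot,J_0\cdot)=b(S\cdot,\cdot)$ with $S$ symmetric. By (\ref{conj}) this
form is invariant under $\adm\hk$, so $\adm\hk$ preserves each eigenspace $V$ of
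$S$ and its orthogonal complement $W$. It is enough to show that $\Ad H$
preserves $V$.

Up to sign, $b([[\xi_1,\xi_2],\xi_3],\xi_4)$ is the Riemann tensor of $b$, so it
is unchanged when the pairs $(\xi_1,\xi_2)$ and $(\xi_3,\xi_4)$ are exchanged. It
vanishes for $\xi_3\in V$ and $\xi_4\in W$, hence $[[V,W],\mk]=0$. The Jacobi
identity then gives $[[V,V],W]=0$. Together with $[[V,V],V]\subset V$, this shows
that $[[V,\mk],\mk]\subset V$. So $[V,\mk]\oplus V$ is an ideal of $\g$, and it
is preserved by $\Ad G$ because $G$ is connected. Its intersection with $\mk$,
which is $V$, is therefore preserved by $\Ad H$.\hfill$\blacksquare$

\end{document}
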